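\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\divg}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dmu}{\,\mathrm{d}\mu}

\title[The Riccati equation and rigidity of shrinking solitons]{The Riccati equation and the rigidity of shrinking Ricci solitons with constant scalar curvature}
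\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of two theorems of Hor\'acio on complete gradient shrinking Ricci solitons with constant scalar curvature: a focal set of dimension two or three is totally geodesic, whatever its codimension, and a five-dimensional soliton is rigid. The first is obtained, for both dimensions at once, by averaging the fourth order term of the Riccati equation along normal geodesics. The same average shows that a totally geodesic focal set is Einstein and has flat normal bundle. Rigidity then follows from the first variation of the scalar curvature of its parallel copies. This step also gives a short proof of a theorem of Li, Li, Ou, Qu, Wu and Zhou.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M^n,g,f,\lambda)$ be a complete connected gradient shrinking Ricci soliton, so that
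\[
	\Ric+\nabla^2f=\lambda g,\qquad \lambda>0.
\]
It is \emph{rigid} if it is a quotient of the product of an Einstein manifold with constant $\lambda$ and a Euclidean space carrying the potential $\frac\lambda2|x|^2$ \cite{PW09}. A conjecture of Cao asserts that constant scalar curvature implies rigidity. Fern\'andez-L\'opez and Garc\'ia-R\'io \cite{FG} showed that a constant scalar curvature has the form $R=k\lambda$ with $k\in\{0,\dots,n\}$, excluded $k=1$, and settled $k=n-1$. The conjecture is known in dimension four \cite{CZ} and for K\"ahler solitons \cite{HLOWZ}, and the case $(n,k)=(5,3)$ was treated in \cite{LOQW}.

When $R=k\lambda$ and $f$ is not constant, the minimum set $N$ of $f$, also called the focal set, is a closed minimal submanifold of dimension $k$. Our purpose is to simplify the proofs of the two main results of Hor\'acio \cite[Theorems 1.1 and 1.2]{Hor}.

\begin{theorem}\label{thm_focal}
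Suppose that $R\equiv k\lambda$ with $k\in\{2,3\}$ and that $f$ is not constant. Then $N$ is totally geodesic.
\end{theorem}

\begin{theorem}\label{thm_five}
Suppose that $n=5$ and $R\equiv k\lambda$. Then $M$ is rigid and $k\in\{0,2,3,4,5\}$. For these values, in order, the universal cover is
\[
	\R^5,\qquad \Sph^2(1/\sqrt\lambda)\times\R^3,\qquad \Sph^3(\sqrt{2/\lambda})\times\R^2,\qquad \widetilde N^4\times\R,\qquad \widetilde N^5,
\]
where $\widetilde N^k$ is compact, simply connected and Einstein with constant $\lambda$. The deck group is finite, and has at most two elements if $k=2$.
\end{theorem}

We pass from the first theorem to the second through the following result of Li, Li, Ou, Qu, Wu and Zhou \cite[Corollary 1.1]{LLOQWZ}, which we also prove.

\begin{theorem}\label{thm_rigid}
Suppose that $R$ is constant, $f$ is not constant, and $N$ is totally geodesic. Then $M$ is rigid.
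\end{theorem}

Thus the proof of the next statement, which is deduced from \cite{LLOQWZ} in \cite[Corollary 1.3]{Hor}, is included as well.

\begin{corollary}\label{cor_all}
If $R\equiv k\lambda$ with $k\in\{2,3\}$, then $M$ is rigid and is a finite quotient of $\Sph^k(\sqrt{(k-1)/\lambda})\times\R^{n-k}$.
\end{corollary}

\subsection*{Strategy of proof}

Along a normal geodesic of $N$, the Ricci tensor has constant norm and solves a Riccati equation. Comparing Taylor coefficients up to order four gives an inequality for each normal vector (Lemma \ref{lem_riccati}). We average it over the normal space, use the Bianchi identities to make the derivatives of the curvature tangential, and integrate over $N$ (Proposition \ref{prop_main}). For $k\le3$, linear algebra then gives Theorem \ref{thm_focal}. The proof in \cite{Hor} starts instead from the Laplacian of the Bochner formula for $\Ric$. It requires the components of $\nabla^2\Ric$, a formula for $\Delta\nabla\Ric$ and, for $k=3$, a Weitzenb\"ock formula for the second fundamental form. None of these is needed here.

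If $N$ is totally geodesic, the same inequality shows that $N$ is Einstein with flat normal bundle. Up to a finite cover, a neighborhood of $N$ is then foliated by copies of $N$. The first nonzero Taylor coefficient of $\Ric$ in the normal directions would raise the mean scalar curvature of these copies, and the Einstein condition prevents this. This argument replaces the two Chern--Gauss--Bonnet arguments of \cite[Sections 6 and 7]{Hor}. It also replaces the analysis in \cite{LLOQWZ} of the normal spheres, which uses the second variation of the Einstein--Hilbert functional and spherical harmonics.

Several ingredients have earlier sources. Expanding a Riccati equation around a submanifold is classical \cite{Gray}. The idea of deriving total geodesy from a fourth order identity integrated over $N$ is due to \cite{Hor}. The contractions in Lemmas \ref{lem_laplace} and \ref{lem_omega} and the use of the Cayley--Hamilton theorem also occur there; see Remark \ref{rem_compare}. The scheme of excluding a first nonzero Taylor coefficient and concluding by analyticity is that of \cite{LLOQWZ}, whose Section 4 contains the analogue of \eqref{eq_square} for the normal fibers. No result of these two preprints is assumed.

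\section{Preliminaries}

We rescale so that $\lambda=1$, and set $A=\Ric$, $Z=\nabla f$ and $\Delta_f=\Delta-\nabla_Z$. Thus $\nabla Z=\Id-A$. Repeated indices are summed, norms are full tensor norms, and an index $Z$ means that $Z$ is inserted. The sign of $\Rm$ is such that the sectional curvatures are the components $R_{abab}$ (no sum). For symmetric $X,Y$, put $\Rm(X)_{bd}=R_{abcd}X_{ac}$ and $\Rm(X,Y)=\ip{\Rm(X)}{Y}$.

On every soliton, $\nabla R=2AZ$, the function $R+|Z|^2-2f$ is constant, and
\begin{gather}
	\nabla_aA_{bc}-\nabla_bA_{ac}=R_{abZc},\qquad \nabla_dR_{abcd}=R_{abcZ},\label{eq_codazzi}\\
	\Delta_fA=2A-2\Rm(A).\label{eq_lapric}
\end{gather}
Hamilton's equation for the curvature gives, with no sum over $c$ and $d$,
\begin{equation}\label{eq_hamilton}
	(\Delta_f\Rm)_{cdcd}=2R_{cdcd}-2R_{cacb}R_{dadb}-2R_{cadb}\big(R_{cadb}-2R_{dacb}\big).
\end{equation}
For these standard formulas, see \cite[Theorem 7.1]{Ham} and \cite{ELM,PW09,PW10}.

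From now on, unless stated otherwise, $R\equiv k$ and $f$ is not constant. Then $AZ=0$, and we normalize $f$ by $|Z|^2=2f$. Since $\Delta f=n-k$ is constant, $M$ is noncompact. We quote three published results.

\begin{proposition}\label{prop_known}
Under these assumptions, the following hold.
\begin{enumerate}
\item[(i)] {\rm(\cite[Theorem 2.2]{CZ})} The set $N=f^{-1}(0)$ is a compact connected minimal submanifold of dimension $k$, and $f=r^2/2$, where $r$ is the distance to $N$. Along $N$, $A$ is the orthogonal projection $P$ onto $TN$.
\item[(ii)] {\rm(\cite[Corollary 1.3]{Kot})} The metric is real analytic. Hence so is $f$, since $\Delta f$ is constant.
\item[(iii)] {\rm(\cite[Theorem 1.2]{PW09})} If $K=\Rm(\cdot,Z,\cdot,Z)$ vanishes, then $M$ is rigid.
\end{enumerate}
\end{proposition}

Differentiating $AZ=0$ gives $(\nabla_XA)Z=(A^2-A)X$. Inserting $Z$ in the first slot of the first identity in \eqref{eq_codazzi}, we get the Riccati equation
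\begin{equation}\label{eq_riccati}
	K=\nabla_ZA+A-A^2.
\end{equation}
As $\tr K=\Ric(Z,Z)=0$, its trace and then \eqref{eq_lapric} give
\begin{equation}\label{eq_bochner}
	|A|^2=k,\qquad |\nabla A|^2=2\Rm(A,A)-2k.
\end{equation}

At $p\in N$ we use an orthonormal basis in which $i,j,\ell,s,u$ are tangent indices and $\alpha,\beta$ are normal indices, while $a,b,c,d$ are unrestricted. Let $\II$ be the second fundamental form of $N$, $h^\alpha_{ij}=\ip{\II(e_i,e_j)}{e_\alpha}$, and $S_\alpha=(h^\alpha_{ij})$. The matrices $S_\alpha$ are trace free. We set
\begin{gather*}
	t=|\II|^2,\qquad G_{\alpha\beta}=\ip{S_\alpha}{S_\beta},\qquad Q_{\alpha\beta}=S_\alpha S_\beta,\qquad T=Q_{\alpha\alpha},\\
	(L_{\alpha\beta})_{ij}=R_{\alpha i\beta j},\qquad B=-L_{\alpha\alpha},\qquad \omega=\Rm(S_\alpha,S_\alpha).
\end{gather*}
Superscripts $+$ and $-$ denote the symmetric and skew parts of the $k\times k$ matrices $L_{\alpha\beta}$ and $Q_{\alpha\beta}$, and $\eta_\pm=\ip{L^\pm}{Q^\pm}$. For both families, transposition exchanges $\alpha$ and $\beta$. From $A=P$ and the first Bianchi identity,
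\begin{equation}\label{eq_blocks}
	R_{i\ell j\ell}=\delta_{ij}+B_{ij},\qquad R_{\alpha\beta ij}=2(L^-_{\alpha\beta})_{ij}.
\end{equation}
Let $D$ be the connection on $N$ induced by its Levi-Civita and normal connections. The Codazzi equation and its trace read
\begin{equation}\label{eq_C}
	C^\alpha_{ij\ell}:=R_{\alpha ij\ell}=D_jh^\alpha_{i\ell}-D_\ell h^\alpha_{ij},\qquad v^\alpha_j:=C^\alpha_{iij}=D_ih^\alpha_{ij}.
\end{equation}

\section{The Riccati equation at the minimum set}

For a small normal vector $z$ at $p$, identify $T_{\exp_pz}M$ with $T_pM$ by parallel transport along the normal geodesic. Then $Z$ corresponds to $z$, and $\nabla_Z$ multiplies a homogeneous polynomial in $z$ by its degree. The Taylor series of $A$ and $K$ in $z$ are $P+A_1+A_2+\cdots$ and $K_2+K_3+\cdots$, where
\[
	A_m=\frac1{m!}\nabla^m_{z,\dots,z}A,\qquad K_{m+2}=\frac1{m!}(\nabla^m_{z,\dots,z}\Rm)(\cdot,z,\cdot,z).
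\]
With $K_1=0$, the terms of degree $m\ge1$ in \eqref{eq_riccati} and in $|A|^2=k$ are
\begin{align}
	K_m&=(m+1)A_m-PA_m-A_mP-\sum_{0<m'<m}A_{m'}A_{m-m'},\label{eq_rec}\\
	\ip{P}{A_m}&=-\frac12\sum_{0<m'<m}\ip{A_{m'}}{A_{m-m'}}.\label{eq_norm}
\end{align}
Write $S_z=z^\alpha S_\alpha$ and $L_z=z^\alpha z^\beta L_{\alpha\beta}=PK_2P$, both extended by zero on the normal space.

\begin{lemma}\label{lem_riccati}
At every point of $N$, we have $A_1=S_z$ and
\begin{equation}\label{eq_traces}
	\nabla_\alpha\nabla_\alpha A_{ii}=-t,\qquad \tr L_{\alpha\beta}=-\tfrac32G_{\alpha\beta},\qquad \tr B=\tfrac32t.
\end{equation}
Moreover, for every normal vector $z$,
\begin{equation}\label{eq_four}
	2\ip{P}{K_4}+5\ip{S_z}{K_3}+5|L_z|^2+20\ip{L_z}{S_z^2}+15|S_z^2|^2\le0.
\end{equation}
\end{lemma}

\begin{proof}
For $m=1$, \eqref{eq_rec} reads $2A_1=PA_1+A_1P$, so $A_1=PA_1P$. Since $Z=0$ and $A=P$ along $N$, \eqref{eq_codazzi} gives $\nabla_\alpha A_{ij}=\nabla_iP_{\alpha j}=h^\alpha_{ij}$. Hence $A_1=S_z$.

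For $m=2$, we find $PA_2P=L_z+S_z^2$ and $\ip{P}{A_2}=-\frac12|S_z|^2$. Thus $\tr L_z=-\frac32|S_z|^2$, and \eqref{eq_traces} follows.

For $m=3$ and $m=4$, we find
\begin{align*}
	\ip{S_z}{K_3}&=2\ip{S_z}{A_3}-2\ip{S_z^2}{A_2},\\
	\ip{P}{K_4}&=3\ip{P}{A_4}-2\ip{S_z}{A_3}-|PA_2|^2=-5\ip{S_z}{A_3}-\tfrac32|A_2|^2-|PA_2|^2.
\end{align*}
Eliminating $A_3$ and using $|A_2|\ge|PA_2|\ge|PA_2P|$,
\[
	2\ip{P}{K_4}+5\ip{S_z}{K_3}+10\ip{S_z^2}{PA_2P}+5|PA_2P|^2\le0.
\]
Substituting $PA_2P=L_z+S_z^2$ gives \eqref{eq_four}.
\end{proof}

\section{An integral inequality on the minimum set}

We now average \eqref{eq_four}. Let $\Ex$ be the mean with respect to the standard Gaussian measure on the normal space. The mean of a quartic form is the sum of its three complete contractions, so
\begin{equation}\label{eq_gauss}
\begin{gathered}
	\Ex|L_z|^2=|B|^2+2|L^+|^2,\qquad \Ex\ip{L_z}{S_z^2}=-\ip BT+2\eta_+,\\
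	\Ex|S_z^2|^2=|T|^2+2|Q^+|^2,\qquad \Ex|S_z|^4=t^2+2|G|^2.
\end{gathered}
\end{equation}
For functions on $N$, the symbol $\doteq$ means that the integrals over $N$ agree. The first two terms of \eqref{eq_four} reduce to $\Delta R_{ijij}=(\Delta\Rm)(P,P)$ and to
\[
	\Omega=h^\alpha_{ij}\nabla_iR_{\alpha\ell j\ell},\qquad \Omega'=h^\alpha_{ij}\nabla_\ell R_{\alpha ij\ell}.
\]

\begin{lemma}\label{lem_bianchi}
We have $\Ex\big(2\ip{P}{K_4}+5\ip{S_z}{K_3}\big)\doteq t-2\Delta R_{ijij}-13\Omega+15\Omega'$.
\end{lemma}

\begin{proof}
Extend the basis by parallel transport along the normal geodesics from $p$. The definition of $\Ric$, the second identity in \eqref{eq_codazzi} and the second Bianchi identity give
\begin{align*}
	\nabla_\alpha R_{i\beta j\beta}&=\nabla_\alpha A_{ij}-\nabla_\alpha R_{i\ell j\ell},\\
	\nabla_\beta R_{i\alpha j\beta}&=R_{i\alpha jZ}+\nabla_\ell R_{\alpha ij\ell},\\
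	\nabla_\alpha R_{i\ell j\ell}&=\nabla_iR_{\alpha\ell j\ell}-\nabla_\ell R_{\alpha ij\ell}.
\end{align*}
At $p$, where $Z=0$ and $\nabla_\alpha A_{ij}=h^\alpha_{ij}$, they yield
\[
	\Ex\ip{S_z}{K_3}=h^\alpha_{ij}\big(\nabla_\alpha R_{i\beta j\beta}+2\nabla_\beta R_{i\alpha j\beta}\big)=t-\Omega+3\Omega'.
\]
Next we trace them over $i=j$, so that the third becomes $\nabla_\alpha R_{i\ell i\ell}=-2\nabla_\ell R_{\alpha ii\ell}$, and we differentiate along $e_\alpha$ at $p$, where $\nabla_\alpha Z=e_\alpha$. With $W=\nabla_\alpha\nabla_\alpha R_{ijij}$, \eqref{eq_traces} gives
\begin{align*}
	2\Ex\ip{P}{K_4}&=\nabla_\alpha\nabla_\alpha R_{i\beta i\beta}+2\nabla_\alpha\nabla_\beta R_{i\alpha i\beta}\\
	&=(-t-W)+2\big(-\tfrac32t-\tfrac12W\big)=-4t-2W.
\end{align*}
Finally, $N$ is minimal, so the one-form $X\mapsto(\nabla_X\Rm)(P,P)$ on $N$ has divergence
\[
	\nabla_\ell\nabla_\ell R_{ijij}+2(\nabla_\ell\Rm)(\nabla_\ell P,P)=\Delta R_{ijij}-W+4\Omega.
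\]
Hence $W\doteq\Delta R_{ijij}+4\Omega$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem_laplace}
On $N$, $\;-\Delta R_{ijij}=3t+2|B|^2+4|v|^2+\frac92|G|^2+6|L^-|^2-2|L^+|^2$.
\end{lemma}

\begin{proof}
Since $Z=0$ on $N$, \eqref{eq_hamilton} gives
\[
	-\tfrac12\Delta R_{ijij}=\big(R_{iaib}R_{jajb}-R_{ijij}\big)+R_{iajb}\big(R_{iajb}-2R_{jaib}\big).
\]
The tangent, mixed and normal blocks of $R_{iaib}$ are $\Id+B$, $-v$ and $-\frac32G$. The first bracket therefore equals $|B|^2+\frac32t+2|v|^2+\frac94|G|^2$.

For fixed $b$, square the identity $R_{i\ell jb}-R_{j\ell ib}=R_{ij\ell b}$ and sum over $i,j,\ell$. The result is $R_{i\ell jb}(R_{i\ell jb}-2R_{j\ell ib})=0$. Thus tangent values of $a$, and by symmetry of $b$, contribute nothing to the second term. Its normal values contribute $(L_{\alpha\beta})_{ij}\big((L_{\alpha\beta})_{ij}-2(L_{\alpha\beta})_{ji}\big)=3|L^-|^2-|L^+|^2$.
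\end{proof}

\begin{lemma}\label{lem_omega}
We have
\[
	\Omega\doteq|v|^2+t+\ip BT+\tfrac32|G|^2+\eta_+-3\eta_-,\qquad \Omega'\doteq\tfrac12|C|^2-\omega-\eta_+-3\eta_-.
\]
\end{lemma}

\begin{proof}
By the Gauss and Weingarten formulas,
\[
	\nabla_sR_{\alpha ij\ell}=D_sC^\alpha_{ij\ell}+h^\alpha_{su}R_{uij\ell}-h^\beta_{si}R_{\alpha\beta j\ell}-h^\beta_{sj}R_{\alpha i\beta\ell}+h^\beta_{s\ell}R_{\alpha i\beta j}.
\]
To obtain $\Omega$, put $\ell=i$ and multiply by $h^\alpha_{sj}$. To obtain $\Omega'$, put $s=\ell$ and multiply by $h^\alpha_{ij}$. By \eqref{eq_blocks}, \eqref{eq_traces} and minimality, the five terms give, in order,
\begin{align*}
	\Omega&=-h^\alpha_{sj}D_sv^\alpha_j+\ip{\Id+B}{T}-2\eta_-+\tfrac32|G|^2+(\eta_+-\eta_-),\\
	\Omega'&=h^\alpha_{ij}D_\ell C^\alpha_{ij\ell}-\omega-2\eta_--(\eta_++\eta_-)+0.
\end{align*}
Integrating by parts and using \eqref{eq_C}, we may replace the first terms by $|v|^2$ and by $-C^\alpha_{ij\ell}D_\ell h^\alpha_{ij}=\frac12|C|^2$, respectively.
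\end{proof}

\begin{proposition}\label{prop_main}
In every dimension and codimension,
\begin{equation}\label{eq_main}
	\int_N\Big(4|L^++Q^+|^2+8\big|L^--\tfrac14Q^-\big|^2+5|C|^2-\tfrac{10}3|v|^2+\Psi\Big)\dmu_N\le0,
\end{equation}
where
\[
	\Psi=6|B|^2-22\ip BT+10|T|^2+16|Q^+|^2-\tfrac12|Q^-|^2-7|G|^2-4t-10\omega.
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem_bianchi}, \ref{lem_laplace} and \ref{lem_omega} and by \eqref{eq_gauss}, the mean of the left side of \eqref{eq_four} has the same integral as
\begin{align*}
	&t+\big(6t+4|B|^2+8|v|^2+9|G|^2+12|L^-|^2-4|L^+|^2\big)\\
	&\quad-13\big(|v|^2+t+\ip BT+\tfrac32|G|^2+\eta_+-3\eta_-\big)+15\big(\tfrac12|C|^2-\omega-\eta_+-3\eta_-\big)\\
	&\quad+\big(5|B|^2+10|L^+|^2-20\ip BT+40\eta_++15|T|^2+30|Q^+|^2\big).
\end{align*}
This sum equals
\begin{align*}
	&6|L^+|^2+12\eta_++30|Q^+|^2+12|L^-|^2-6\eta_-+\tfrac{15}2|C|^2-5|v|^2\\
	&\quad+9|B|^2-33\ip BT+15|T|^2-\tfrac{21}2|G|^2-6t-15\omega.
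\end{align*}
Multiply by $\frac23$ and complete the squares in $L^+$ and $L^-$.
\end{proof}

\section{Focal sets of dimension two or three}

\begin{proof}[Proof of Theorem \ref{thm_focal}]
Each $v^\alpha_j=\sum_{i\ne j}C^\alpha_{iij}$ is a sum of at most two terms, and $C$ is skew in its last two indices. Hence $|v|^2\le|C|^2$. By \eqref{eq_main}, it is enough to show that $\Psi\ge t$.

Let $S$ be a trace free symmetric endomorphism of $T_pN$, and let $\rho=\Id+B$ be the Ricci contraction of the restriction of $\Rm$ to $T_pN$. For $k\in\{2,3\}$,
\[
	|S^2|^2=\tfrac12|S|^4,\qquad \Rm(S,S)=\tfrac12(\tr\rho)|S|^2-2\ip{\rho}{S^2}.
\]
Indeed, for $k=3$ the first formula follows from the Cayley--Hamilton theorem. The second follows, in an eigenbasis of $S$ with eigenvalues $\sigma_i$, from $R_{1212}=\frac12\tr\rho-\rho_{33}$ and $2\sigma_1\sigma_2=2\sigma_3^2-|S|^2$ and their cyclic permutations. The case $k=2$ reduces to $k=3$ by extending the tensors by zero.

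Apply the first formula to $S_z$ and use \eqref{eq_gauss}. Apply the second to each $S_\alpha$ and use $\tr\rho=k+\frac32t$. We obtain
\[
	16|Q^+|^2=4t^2+8|G|^2-8|T|^2,\qquad \omega=\big(\tfrac k2-2\big)t+\tfrac34t^2-2\ip BT.
\]
Also $|Q^-|^2\le|Q|^2=|T|^2$. Consequently,
\[
	\Psi\ge(16-5k)t+|G|^2+5|B|^2+|B-T|^2+\tfrac12|T|^2-\tfrac72t^2.
\]
The traces of $B$, $B-T$ and $T$ are $\frac32t$, $\frac12t$ and $t$. Since $|X|^2\ge\frac13(\tr X)^2$ when $k\le3$,
\[
	5|B|^2+|B-T|^2+\tfrac12|T|^2\ge\tfrac13\big(\tfrac{45}4+\tfrac14+\tfrac12\big)t^2=4t^2.
\]
Therefore $\Psi\ge(16-5k)t\ge t$, and $t$ vanishes identically.
\end{proof}

\begin{remark}\label{rem_compare}
If the blocks of $A_2$ discarded in Lemma \ref{lem_riccati} are kept, \eqref{eq_main} becomes an equality. For $k=3$, it is the identity of \cite[Theorem 5.2]{Hor}. That identity is obtained there by combining two separately derived formulas so as to cancel $|D\II|^2$. The Riccati equation produces this combination directly, and it also covers $k=2$.
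\end{remark}

\section{Totally geodesic minimum sets}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
When $\II=0$, the integrand in \eqref{eq_main} is $4|L^+|^2+8|L^-|^2+6|B|^2$, so $L=0$. By \eqref{eq_blocks} and the Gauss and Ricci equations, $\Ric_N=g_N$ and the normal bundle is flat. In particular $k\ne1$, and the universal cover $\widetilde N$ is compact by Myers' theorem.

Choose a parallel orthonormal normal frame $\{e_\alpha\}$ over $\widetilde N$, and pull everything back to $\widetilde N\times\{|z|<\varepsilon\}$ by $(x,z)\mapsto\exp_x(z^\alpha e_\alpha)$. Then $r=|z|$ and $Z=z^\alpha\partial_\alpha$. Let $\bar g=g_N+|\mathrm dz|^2$ and $\gamma=g-\bar g$. For the slice $N_z=\widetilde N\times\{z\}$ in the metric $g$, denote by $\Pi$ the orthogonal projection onto its tangent space, by $\II_z$ its second fundamental form, and by $R_z$ its scalar curvature. We use product coordinates $(x^i,z^\alpha)$. If a smooth tensor is $O(r^m)$, then its $x$-derivatives are $O(r^m)$ and its $z$-derivatives are $O(r^{m-1})$.

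We know that $A_1=0$. Let $m\ge2$ and assume that $A_1=\dots=A_{m-1}=0$ at all points of $N$. We show that $A_m=0$.

\smallskip
\emph{Step 1: the metric and the volume of the slices.} From $[Z,\partial_i]=0$ and $[Z,\partial_\alpha]=-\partial_\alpha$, we get
\[
	\nabla_Z\partial_i=(\Id-A)\partial_i,\qquad \nabla_Z\partial_\alpha=-A\partial_\alpha.
\]
In a radially parallel frame, $A=P+O(r^m)$. Hence, for $0<m'<m$, the Taylor coefficients $X$ and $Y$ of degree $m'$ of $\partial_i$ and $\partial_\alpha$ satisfy $m'X=(\Id-P)X$ and $m'Y=-PY$. They must vanish, except possibly $X$ when $m'=1$. That coefficient is $z^\alpha\nabla_{\partial_i}e_\alpha$, which is zero because $\II=0$ and the frame is parallel. Thus the coordinate fields are radially parallel up to $O(r^m)$, and
\[
	\gamma=O(r^m),\qquad F:=A-\Pi=O(r^m),\qquad \II_z=O(r^{m-1}).
\]
Let $\theta$ be the volume density of $N_z$ relative to $g_N$. Since $|A|^2=|\Pi|^2=k$,
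\begin{equation}\label{eq_square}
	Z\log\theta=\ip{\Pi}{\Id-A}=-\ip{\Pi}{F}=\tfrac12|F|^2=O(r^{2m}).
\end{equation}
So $\log\theta=O(r^{2m})$. On the other hand, $2\log\theta=\tau+O(r^{2m})$, where $\tau=g_N^{ij}\gamma_{ij}$. Hence $\tau=O(r^{2m})$.

\smallskip
\emph{Step 2: the mean scalar curvature of the slices.} Let $\gamma^\top$ be the restriction of $\gamma$ to a slice. As $\Ric_N=g_N$, the first variation of the scalar curvature gives
\[
	R_z-k=\divg_N\divg_N\gamma^\top-\Delta_N\tau-\tau+O(r^{2m}).
\]
Therefore
\begin{equation}\label{eq_mean}
	\int_{\widetilde N}(R_z-k)\dmu_N=O(r^{2m}).
\end{equation}

\smallskip
\emph{Step 3: the Bochner formula.} The Christoffel symbols of $g$ and $\bar g$ differ by $O(r^{m-1})$. In the coordinate formula for $R_{ibjd}-\bar R_{ibjd}$, the only term that can involve two $z$-derivatives is $-\frac12\partial_b\partial_d\gamma_{ij}$, with $b$ and $d$ normal. Its contraction with $g_N^{ij}$ is $-\frac12\partial_b\partial_d\tau=O(r^{2m-2})$. All other terms are $O(r^{m-1})$. Since $\Ric_N=g_N$, it follows that $\Rm(\Pi)=\Pi+O(r^{m-1})$. By \eqref{eq_square} and the Gauss equation,
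\[
	\Rm(A,A)=\Rm(\Pi,\Pi)+2\ip{\Rm(\Pi)}{F}+O(r^{2m})\le R_z+|\II_z|^2+O(r^{2m-1}).
\]
If $\{e_i\}$ is an orthonormal basis tangent to $N_z$, then $\nabla_{e_i}F=O(r^m)$ and $\sum_i|\nabla_{e_i}\Pi|^2=2|\II_z|^2$. As $Z/r$ is a unit normal to $N_z$,
\[
	|\nabla A|^2\ge r^{-2}|\nabla_ZA|^2+2|\II_z|^2+O(r^{2m-1}).
\]
When these two estimates are inserted in \eqref{eq_bochner}, the terms $|\II_z|^2$ cancel, and
\[
	r^{-2}|\nabla_ZA|^2\le2(R_z-k)+O(r^{2m-1}).
\]
Now $\nabla_ZA=mA_m+O(r^{m+1})$, so \eqref{eq_mean} gives $\int_{\widetilde N}|A_m|^2\dmu_N=O(r^{2m+1})$. The left side is homogeneous of degree $2m$ in $z$. Hence $A_m=0$.

\smallskip
By induction all $A_m$ vanish, and then all $K_m$ vanish by \eqref{eq_rec}. The analytic function $|K|^2$ thus vanishes to infinite order along $N$. So $K=0$ on $M$, and $M$ is rigid by Proposition \ref{prop_known}(iii).
\end{proof}

\begin{proof}[Proofs of Theorem \ref{thm_five} and Corollary \ref{cor_all}]
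If $f$ is constant, then $M$ is a compact Einstein manifold and $k=n$. Otherwise $k=\dim N\le n-1$, and $N$ is totally geodesic in each of the following cases.
\begin{itemize}
\item If $k\le1$, then $N$ is a point or a minimal curve.
\item If $k\in\{2,3\}$, Theorem \ref{thm_focal} applies.
\item If $k=n-1$, then $|\nabla^2f|^2=n-2k+|A|^2=1$. Since $\nabla_ZZ=Z$, this forces $\nabla^2f=\mathrm dr\otimes\mathrm dr$ off $N$. Hence $A$ is parallel along normal geodesics, and $S_z=A_1=0$.
\end{itemize}
For $n=5$, these cases cover all possibilities. By Theorem \ref{thm_rigid}, $M$ is rigid.

The universal cover is therefore $\widetilde N\times\R^{n-k}$, where $\widetilde N$ is simply connected and $\Ric_{\widetilde N}=g_{\widetilde N}$. Here $\dim\widetilde N=R=k$, so $k\ne1$. The factor $\widetilde N$ is compact, and for $k\in\{2,3\}$ it is the round sphere of radius $\sqrt{k-1}$. The deck group preserves $f$, so it acts freely and properly discontinuously on the compact set $\widetilde N\times\{0\}$. It is thus finite. For $k=2$, its order divides $\chi(\Sph^2)=2$. Undoing the normalization $\lambda=1$ gives the stated radii.
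\end{proof}

\end{document}
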